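\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\title[Synchronization in a Stochastic Shell Model]
{Synchronization and the Dissipation Anomaly in a Stochastic Shell Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedlander, Glatt-Holtz and Vicol on unique ergodicity, mixing and the dissipation anomaly for the dyadic shell model with white noise on one shell. The proof shows that solutions driven by the same noise synchronize exponentially fast, for every positive viscosity and all initial data of finite energy. This follows from two telescoping sums. Neither H\"ormander's condition nor Malliavin calculus is needed.
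\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kolmogorov's theory of turbulence \cite{K41} supposes that a fluid stirred at large scales settles into a statistically steady state, whose mean rate of energy dissipation stays positive as the viscosity vanishes. Shell models, such as the one of Desnianskii and Novikov \cite{DN}, keep a single amplitude for each octave of wavenumbers and offer a setting in which this picture can be tested rigorously.

We consider the randomly forced model
\begin{align}
 du_0+(\nu u_0+u_0u_1)\,dt&=\sigma\,dW, \label{eq:model0}\\
 \frac{d}{dt}u_j+\nu4^ju_j+\lambda_ju_ju_{j+1}-\lambda_{j-1}u_{j-1}^2&=0,\qquad j\ge1, \label{eq:modelj}
\end{align}
where $\lambda_j=2^{cj}$, $\sigma\in\RR$, and $W$ is a scalar Brownian motion. Friedlander, Glatt-Holtz and Vicol \cite{FGV} confirmed Kolmogorov's picture for this system when $c\in[1,2)$. Their main result consists of an ergodic theorem and the dissipation anomaly deduced from it \cite[Theorems 5.1 and 6.1]{FGV}. Our purpose is to prove both parts by elementary means.
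\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item For $c\in[1,2)$ and every $\nu>0$ there is \emph{exactly one invariant measure on $\ell^2$}. It is exponentially mixing, and the strong law of large numbers and the central limit theorem hold from every initial state (Theorem~\ref{thm:ergodic}). We obtain the explicit rate $\nu/4$, and it applies also to observables defined only on higher Sobolev spaces.
\item In the same range of $c$, \emph{the dissipation rate $\nu|u|_{H^1}^2$ has the long time value $\sigma^2/2$, whatever the viscosity}. This holds in the mean and in the sense of almost sure time averages (Theorem~\ref{thm:anomaly}).
\end{enumerate}

The idea is as follows. The negative components of a solution have an energy balance of their own, in which the noise does not appear. They therefore decay at a deterministic rate. Once they are smaller than $\nu$, the difference of two solutions with the same forcing contracts in $H^{-1/2}$. Parabolic smoothing transfers this decay to every Sobolev norm. Each solution thus shadows a stationary one, and inherits its statistics.

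Section~\ref{sec:background} places this argument among earlier work. Section~\ref{sec:setting} contains the standard a priori bounds, with proofs. We prove (I) in Section~\ref{sec:ergodic} and (II) in Section~\ref{sec:anomaly}. Appendix~\ref{sec:inviscid}, on which (I) and (II) do not depend, treats the companion result of \cite{FGV} on stationary inviscid solutions with constant energy flux.

\section{Background and Earlier Work}
\label{sec:background}

\subsection{The energy cascade}
In \eqref{eq:model0}--\eqref{eq:modelj} energy enters the lowest shell at the mean rate $\epsilon=\sigma^2/2$ and passes from shell $N$ to shell $N+1$ at the rate
\[
 \Pi_N(u)=\lambda_Nu_N^2u_{N+1}.
\]
The exponent $c$ models intermittency, with $c=1$ corresponding to the $k^{-5/3}$ spectrum. For a constant deterministic force the dissipation anomaly was proved in \cite{CF}; see \cite{CDF} for a survey.

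With a random force, the issue is to show that every solution approaches a steady state in which dissipation balances injection. In \cite{FGV} this is done with the hypoelliptic theory of Hairer and Mattingly \cite{HM06,HM08,HM11}. That route requires a combinatorial verification of H\"ormander's bracket condition, spectral bounds on the Malliavin matrix, Foias--Prodi estimates, and a control argument leading to a gradient bound for the Markov semigroup. Lemmas~\ref{lem:negative} and~\ref{lem:sync} below replace all of these steps.

\subsection{Contraction and positivity}
Both lemmas have predecessors. The cancellation produced by the weights $2^{-j}$ in the equation for a difference of solutions is due to Barbato, Flandoli and Morandin \cite{BFM}. It has been applied to the unforced viscous model in \cite{BMR,Fil,Zhang}. The work closest to ours is that of Andreis, Barbato, Collet, Formentin and Provenzano \cite{ABCFP}. They used this cancellation to show that \eqref{eq:model0}--\eqref{eq:modelj} with $\nu=0$ contracts \emph{positive} solutions in $H^{-1/2}$, and deduced uniqueness of the stationary law among positive solutions, without a rate of convergence.

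The tendency of negative components to disappear was studied by Barbato and Morandin \cite{BM} for the inviscid model, and by Romito \cite{Romito} for the viscous model with additive noise. Lemma~\ref{lem:negative} is a simple form of Romito's contraction of negative components, available because only one shell is forced. Our contribution is to combine the two mechanisms, so as to reach data of arbitrary sign and all the conclusions of (I) and (II).

\section{Functional Setting and A Priori Bounds}
\label{sec:setting}

Outside the appendix we fix $c\in[1,2)$ and $\nu>0$. Let $H^s$ be the space of real sequences $(u_j)_{j\ge0}$ with
\[
 |u|_s^2=\sum_{j\ge0}4^{sj}u_j^2<\infty .
\]
We write $H=H^0$, $|u|=|u|_0$, and $H_+=\{u\in H: u_j\ge0\text{ for }j\ge1\}$. The truncation of $u$ to the shells $0,\dots,N$ is denoted by $u_{\le N}$. Set $(Au)_j=4^ju_j$ and $B_j(u)=\lambda_ju_ju_{j+1}-\lambda_{j-1}u_{j-1}^2$, with $u_{-1}=0$. Note that
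\begin{equation}\label{eq:flux}
 |\Pi_N(u)|\le2^{(c-2)N}|u|\,|u_{\le N}|_1^2 .
\end{equation}

\subsection{Solutions and the energy identity}
The following facts are well known; compare \cite{Che,Romito}.

\begin{proposition}\label{prop:wp}
For each $x\in H$ the system \eqref{eq:model0}--\eqref{eq:modelj} has a unique solution $u=u(\cdot,x)$ with $u(0)=x$ and paths in $C([0,\infty);H)$. It is adapted and depends continuously on $x$. Almost surely $u\in L^2_{loc}([0,\infty);H^1)$ and
\begin{equation}\label{eq:energy}
 |u(t)|^2+2\nu\int_0^t|u|_1^2\,ds=|x|^2+\sigma^2t+2\sigma\int_0^tu_0\,dW .
\end{equation}
\end{proposition}

\begin{proof}
The quadratic map $B$ is bounded from $H$ to $H^{-c}$, and $\|e^{-\nu tA}\|_{H^{-c}\to H}\le Ct^{-c/2}$ is integrable at $t=0$. Hence the contraction mapping principle applies, path by path, to Duhamel's formula. It yields an adapted solution, continuous in $t$ and $x$ and unique among solutions locally bounded in $H$, up to the time $\tau$ at which $|u|$ blows up. For $t<\tau$, It\^o's formula gives
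\begin{equation}\label{eq:truncated}
 |u_{\le N}(t)|^2+2\int_0^t\big(\nu|u_{\le N}|_1^2+\Pi_N(u)\big)ds=|x_{\le N}|^2+\sigma^2t+2\sigma\int_0^tu_0\,dW .
\end{equation}
By \eqref{eq:flux}, on a given path we have $|\Pi_N(u)|\le\frac\nu2|u_{\le N}|_1^2$ on $[0,t]$ for all large $N$. Thus $\int_0^t|u|_1^2ds<\infty$. Using \eqref{eq:flux} again we get $\int_0^t\Pi_N(u)ds\to0$, which proves \eqref{eq:energy} for $t<\tau$. Stopping \eqref{eq:energy} when $|u|$ reaches $R$ gives $R^2\,\Prb(\tau\le t)\le|x|^2+\sigma^2t$ for all $R>|x|$, so $\tau=\infty$ almost surely.
\end{proof}

Consequently $P_t\phi(x)=\E\phi(u(t,x))$ is a Feller Markov semigroup on $H$.

\subsection{Moments and smoothing}
We write $X\lesssim Y$ if for every $\eta>0$ there is a constant $C$, independent of $x$, $t$ and the shell index $j$, such that $X\le Ce^{\eta|x|^2}Y$. Since $\eta$ is arbitrary, such bounds may be multiplied and raised to positive powers. We denote the norm of $L^q(\Omega)$ by $\|\cdot\|_{L^q}$, and put $\kappa_0=\nu/(1+2\sigma^2)$.

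\begin{lemma}\label{lem:moments}
Let $0<\kappa\le\kappa_0$, $m\ge0$ and $q\ge1$. Then
\begin{align}
 \E e^{\kappa|u(t,x)|^2}&\le C_\kappa e^{\kappa|x|^2}\quad\text{and}\quad \big\||u(t,x)|\big\|_{L^q}\lesssim1 &&\text{for }t\ge0,\label{eq:exp}\\
 \big\||u(t,x)|_m\big\|_{L^q}&\lesssim1 &&\text{for }t\ge1.\label{eq:smooth}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, the drift of $V=e^{\kappa|u|^2}$ is
\[
 \kappa V\big(\sigma^2-2\nu|u|_1^2+2\kappa\sigma^2u_0^2\big)\le\kappa V(\sigma^2-\nu|u|^2)\le C-V .
\]
Localizing $e^tV(t)$ and using Fatou's lemma, we get $\E V(t)\le e^{-t}V(0)+C$. This is the first bound in \eqref{eq:exp}. The second follows because $\kappa$ may be taken arbitrarily small.

Let $\delta=2-c>0$. We show by induction on $k\ge0$ that
\begin{equation}\label{eq:induction}
 \|u_j(t)\|_{L^q}\lesssim2^{-k\delta j}\qquad\text{for all }q\ge1,\ j\ge0,\ t\ge1-2^{-k}.
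\end{equation}
The cases $k=0$ and $j=0$ are contained in \eqref{eq:exp}. Assume \eqref{eq:induction} for some $k$. Used with the exponent $2q$, it gives $\|B_j(u(s))\|_{L^q}\lesssim2^{(c-2k\delta)j}$ for $s\ge1-2^{-k}$. For $j\ge1$, $h=2^{-k-1}$ and $t\ge1-h$ we have
\[
 u_j(t)=e^{-\nu4^jh}u_j(t-h)-\int_{t-h}^te^{-\nu4^j(t-s)}B_j(u(s))\,ds .
\]
Hence $\|u_j(t)\|_{L^q}\lesssim e^{-\nu4^jh}+4^{-j}2^{(c-2k\delta)j}\lesssim2^{-(k+1)\delta j}$, which completes the induction. Since $|u|_m\le\sum_j2^{mj}|u_j|$, choosing $k>m/\delta$ gives \eqref{eq:smooth}.
\end{proof}

\section{Synchronization and Unique Ergodicity}
\label{sec:ergodic}

\subsection{Statement of the result}
One family of norms will cover all the observables we need. For $m,p\ge0$, $\gamma>0$ and $\phi\in C^1(H^m)$ let
\[
 \|\phi\|_{m,p,\gamma}=\sup_{u\in H^m}\frac{|\phi(u)|+|\nabla\phi(u)|}{(1+|u|_m)^p\,e^{\gamma|u|^2}},
\]
where the derivative is measured in the dual norm of $H^m$. We set $t_0=0$ if $m=0$, and $t_0=1$ otherwise. We abbreviate $\int\phi\,d\mu$ to $\mu(\phi)$.

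\begin{theorem}\label{thm:ergodic}
Let $c\in[1,2)$ and $\nu>0$. The semigroup $P_t$ has exactly one invariant probability measure $\mu$ on $H$. It is ergodic for each $P_t$, $t>0$, and for every $\phi\in L^2(\mu)$
\begin{equation}\label{eq:average}
 \frac1T\,\E\int_0^T\phi(u(t,x))\,dt\to\mu(\phi)\qquad\text{as $T\to\infty$, for $\mu$-almost every }x .
\end{equation}
Moreover, let $m,p\ge0$, $0<\gamma\le\kappa_0/6$ and $\|\phi\|_{m,p,\gamma}<\infty$. Then the following hold for every $x\in H$.
\begin{itemize}
\item[(i)] (Mixing) With $C$ independent of $x$, $t$ and $\phi$,
\[
 |\E\phi(u(t,x))-\mu(\phi)|\le C\,\|\phi\|_{m,p,\gamma}\,e^{2\gamma|x|^2-\nu t/4}\qquad\text{for }t\ge t_0 .
\]
\item[(ii)] (Strong law of large numbers) Almost surely, $\frac1T\int_{t_0}^T\phi(u(t,x))\,dt\to\mu(\phi)$.
\item[(iii)] (Central limit theorem) Let $S_T=\int_{t_0}^T\big(\phi(u(t,x))-\mu(\phi)\big)dt$. The limit $v_\phi=\lim_{T\to\infty}\E S_T^2/T$ exists and does not depend on $x$, and $S_T/\sqrt T$ converges in law to $\mathcal N(0,v_\phi)$.
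\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 5.1]{FGV}. Taking $m=p=0$ gives the statements there for the classes $\mathcal B_\gamma$, $\mathcal G$ and $C^1_b(H)$. To obtain the prefactor $e^{\eta|x|^2}$ for a given $\eta>0$, choose $\gamma=\min(\eta/2,\kappa_0/6)$.\footnote{The expression printed in \cite{FGV} for the norm of $\mathcal B_\gamma$ has $|\nabla\phi|^2$ in place of $|\nabla\phi|$. It is not homogeneous, and we read the square as a misprint. Any $\phi$ for which it is finite has $\|\phi\|_{0,0,\gamma}<\infty$, and the class $\mathcal G$ is the same under both readings.} General $m$ and $p$ cover the classes $\mathcal P_{m,p}$, for which \cite{FGV} asserts convergence without a rate.
\end{remark}

\subsection{Two pathwise estimates}
The next two lemmas are the heart of the proof. Their bounds contain no random constants.

\begin{lemma}[Decay of the negative part]\label{lem:negative}
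Let $u=u(\cdot,x)$, and set $n_0=0$ and $n_j=\max(-u_j,0)$ for $j\ge1$. Then $|n(t)|\le e^{-\nu t}|n(0)|$ for all $t\ge0$. In particular $H_+$ is invariant, and $u_j(t)\ge-e^{-\nu t}|x|$ for all $j\ge1$.
\end{lemma}

\begin{proof}
For $j\ge1$ the function $n_j^2$ is $C^1$ in time. We multiply \eqref{eq:modelj} by $-n_j$ and use $n_ju_j=-n_j^2$, $-u_{j+1}\le n_{j+1}$ and $u_{j-1}^2\ge n_{j-1}^2$. This gives
\[
 \frac12\frac{d}{dt}n_j^2+\nu4^jn_j^2=-\lambda_jn_j^2u_{j+1}-\lambda_{j-1}u_{j-1}^2n_j\le\Pi_j(n)-\Pi_{j-1}(n).
\]
The right side telescopes and $\Pi_0(n)=0$, so
\[
 \frac12\frac{d}{dt}|n_{\le N}|^2+\nu|n_{\le N}|^2\le\Pi_N(n).
\]
By \eqref{eq:flux} and Proposition~\ref{prop:wp}, $\Pi_N(n)\le2^{(c-2)N}|u||u|_1^2\to0$ in $L^1_{loc}([0,\infty))$. Multiply by $e^{2\nu t}$, integrate, and let $N\to\infty$.
\end{proof}

\begin{lemma}[Synchronization]\label{lem:sync}
Let $x\in H$ and $y\in H_+$. Put $z=u(\cdot,x)-u(\cdot,y)$ and $t_*=\nu^{-1}\log(1+|x|/\nu)$. Then
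\begin{equation}\label{eq:sync}
 |z(t)|_{-1/2}^2\le\Big(1+\frac{|x|}{\nu}\Big)e^{-\nu t}\,|z(t\wedge t_*)|_{-1/2}^2\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The factor in \eqref{eq:sync} equals $e^{-\nu(t-t_*)}$, so we need only consider $t\ge t_*$. Let $w=u(\cdot,x)+u(\cdot,y)$. The noise cancels in the difference, and for every $j\ge0$
\[
 \frac{d}{dt}z_j+\nu4^jz_j+\frac{\lambda_j}{2}(w_{j+1}z_j+w_jz_{j+1})-\lambda_{j-1}w_{j-1}z_{j-1}=0 .
\]
Following \cite{BFM}, we multiply by $2^{1-j}z_j$. With $G_j=2^{-j}\lambda_jw_jz_jz_{j+1}$ and $G_{-1}=0$, the result is
\[
 \frac{d}{dt}\big(2^{-j}z_j^2\big)+\big(2\nu4^j+\lambda_jw_{j+1}\big)2^{-j}z_j^2=G_{j-1}-G_j .
\]
For $t\ge t_*$, Lemma~\ref{lem:negative} gives $w_{j+1}\ge-e^{-\nu t}|x|\ge-\nu$. As $\lambda_j\le4^j$, it follows that $2\nu4^j+\lambda_jw_{j+1}\ge\nu$. Summing over $j\le N$, we find
\[
 \frac{d}{dt}|z_{\le N}|_{-1/2}^2+\nu|z_{\le N}|_{-1/2}^2\le-G_N .
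\]
Finally $|G_N|\le2^{(c-3)N}|w||z|_1^2\to0$ in $L^1_{loc}([0,\infty))$. Multiply by $e^{\nu t}$, integrate from $t_*$, and let $N\to\infty$.
\end{proof}

\subsection{Comparison with a stationary solution}
By \eqref{eq:smooth} and the compactness of the embedding $H^1\subset H$, the laws of $u(t,0)$, $t\ge1$, are tight. By the Krylov--Bogolyubov theorem, a limit point $\mu$ of their time averages is invariant. Since $H_+$ is closed and invariant, $\mu(H_+)=1$. Lemma~\ref{lem:moments} and lower semicontinuity give
\begin{equation}\label{eq:mu}
 \int_H\big(e^{\kappa_0|y|^2}+|y|_m^q\big)\,d\mu(y)<\infty\qquad\text{for all }m\ge0,\ q\ge1 .
\end{equation}
Let $\bar u$ be the stationary solution driven by $W$ whose initial datum has law $\mu$ and is independent of $W$.

\begin{proposition}\label{prop:coupling}
For $\phi$ as in Theorem~\ref{thm:ergodic}(i)--(iii), $x\in H$ and $t\ge t_0$,
\begin{equation}\label{eq:coupling}
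 \big\|\phi(u(t,x))-\phi(\bar u(t))\big\|_{L^2}\le C\,\|\phi\|_{m,p,\gamma}\,e^{2\gamma|x|^2-\nu t/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u=u(\cdot,x)$ and $z=u-\bar u$. We apply Lemma~\ref{lem:sync} with $y=\bar u(0)$. The time $t\wedge t_*$ is deterministic, so \eqref{eq:exp} and \eqref{eq:mu} give $\||z(t)|_{-1/2}\|_{L^6}\lesssim e^{-\nu t/2}$. The Cauchy--Schwarz inequality yields $|z|_m^2\le|z|_{-1/2}|z|_{2m+1/2}$. Together with \eqref{eq:smooth} and \eqref{eq:mu} this shows that
\[
 \big\||z(t)|_m\big\|_{L^6}\lesssim e^{-\nu t/4}\qquad\text{for }t\ge1 .
\]
When $m=0$ the same bound holds for $t\le1$, by \eqref{eq:exp} and \eqref{eq:mu}. Next, by the mean value theorem,
\[
 |\phi(u)-\phi(\bar u)|\le\|\phi\|_{m,p,\gamma}\,(1+|u|_m+|\bar u|_m)^p\,\big(e^{\gamma|u|^2}+e^{\gamma|\bar u|^2}\big)\,|z|_m .
\]
For $t\ge t_0$, the $L^6$ norms of the last three factors are respectively $\lesssim1$, at most $Ce^{\gamma|x|^2}$ (since $6\gamma\le\kappa_0$), and $\lesssim e^{-\nu t/4}$. H\"older's inequality now gives \eqref{eq:coupling}.
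\end{proof}

\subsection{Consequences of the comparison}
Two classical results remain to be applied. The first is Birkhoff's theorem with Wiener's maximal inequality \cite{Kre}: the time averages of an $L^2$ function of a stationary ergodic process converge almost surely to its mean, and their supremum lies in $L^2$. The second is the martingale central limit theorem \cite{Bil}: if $(D_k)$ is a stationary ergodic sequence of square integrable martingale differences, then $K^{-1/2}\sum_{k=1}^KD_k$ converges in law to $\mathcal N(0,\E D_1^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
\emph{Mixing, uniqueness and ergodicity.} Since $\E\phi(\bar u(t))=\mu(\phi)$, item (i) is immediate from \eqref{eq:coupling}. In particular, for $\phi\in C_b^1(H)$ we have $P_t\phi\to\mu(\phi)$ pointwise and boundedly. Integrating against any invariant probability measure $\mu'$ gives $\mu'(\phi)=\mu(\phi)$, so $\mu'=\mu$. By density, $P_t\phi\to\mu(\phi)$ in $L^2(\mu)$ for every $\phi\in L^2(\mu)$. The stationary Markov process $\bar u$ is therefore mixing, and so it is ergodic under the shift by any $t>0$. To obtain \eqref{eq:average}, apply Birkhoff's theorem to $\phi(\bar u)$, condition on $\bar u(0)=x$, and use dominated convergence.

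\emph{The strong law.} By \eqref{eq:mu} we have $\phi\in L^2(\mu)$, and by \eqref{eq:coupling}
\begin{equation}\label{eq:integrable}
 \int_{t_0}^\infty\big|\phi(u(t,x))-\phi(\bar u(t))\big|\,dt\in L^2(\Omega).
\end{equation}
This integral is thus almost surely finite, and (ii) follows from Birkhoff's theorem for $\phi(\bar u)$.

\emph{The central limit theorem.} We use Gordin's martingale approximation \cite{Gor}. Assume, as we may, that $\mu(\phi)=0$. By (i) and \eqref{eq:mu}, the integral $g=\int_0^\infty P_t\phi\,dt$ converges in $L^2(\mu)$, and $g-P_1g=\int_0^1P_t\phi\,dt$. By the Markov property,
\[
 M_K=g(\bar u(K))-g(\bar u(0))+\int_0^K\phi(\bar u(t))\,dt,\qquad K=0,1,2,\dots,
\]
is a square integrable martingale, and its increments are stationary and ergodic. Hence $\E M_K^2=K\,\E M_1^2$, and $M_K/\sqrt K$ converges in law to $\mathcal N(0,\E M_1^2)$. By \eqref{eq:integrable} and stationarity, $S_T-M_{\lfloor T\rfloor}$ is bounded in $L^2(\Omega)$ uniformly in $T\ge1$. This proves (iii), with $v_\phi=\E M_1^2$.
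\end{proof}

\section{The Dissipation Anomaly}
\label{sec:anomaly}

We now restore the dependence on $\nu$ in the notation and deduce \cite[Theorem 6.1]{FGV}.

\begin{theorem}\label{thm:anomaly}
Let $c\in[1,2)$ and $x\in H$. For every $\nu>0$,
\[
 \lim_{T\to\infty}\nu\,\E|u^\nu(T,x)|_1^2=\frac{\sigma^2}{2}
 \qquad\text{and}\qquad
 \lim_{T\to\infty}\frac\nu T\int_0^T|u^\nu(t,x)|_1^2\,dt=\frac{\sigma^2}{2}\quad\text{almost surely.}
\]
In particular, both quantities have the limit $\sigma^2/2$ as $\nu\to0$.
\end{theorem}

\begin{proof}
Let $\phi(u)=\nu|u|_1^2$, so that $\|\phi\|_{1,2,\gamma}<\infty$. Take expectations in \eqref{eq:energy} for the stationary solution $\bar u$. By \eqref{eq:mu} all terms are integrable and the stochastic integral has mean zero, so $\mu(\phi)=\sigma^2/2$. The two limits are now items (i) and (ii) of Theorem~\ref{thm:ergodic}, since $\int_0^1|u^\nu|_1^2\,dt<\infty$ almost surely.
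\end{proof}

\appendix
\section{Stationary Solutions in the Inviscid Limit}
\label{sec:inviscid}

Here $c\in[1,3]$ and $\epsilon=\sigma^2/2$. By a \emph{positive stationary solution} we mean a stationary adapted process $u$, on some stochastic basis, which has continuous coordinates, solves \eqref{eq:model0}--\eqref{eq:modelj}, and satisfies $u_j\ge0$ for $j\ge1$ and $\E|u(0)|^2<\infty$. The next theorem is the result listed as (I) in the introduction of \cite{FGV}. We use the same moment identities as that paper. The difference is that the Kolmogorov bound is obtained in one step, uniformly in $\nu$.

\begin{theorem}\label{thm:inviscid}
For each $\nu>0$ there is a positive stationary solution $\bar u^\nu$, and
\begin{equation}\label{eq:K41}
 \sup_{j\ge0}2^{2cj/3}\,\E(\bar u_j^\nu)^2\le5\,\epsilon^{2/3}.
\end{equation}
Along a sequence $\nu\to0$, the laws of $\bar u^\nu(0)$ converge weakly on $H$ to the law of $\bar u(0)$, where $\bar u$ is a positive stationary solution with $\nu=0$. This solution obeys \eqref{eq:K41}, and $\E\Pi_N(\bar u)=\epsilon$ for all $N\ge0$.
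\end{theorem}

\begin{proof}
\emph{Balance and compactness.} Consider a positive stationary solution with $\nu\ge0$, either of the full system or of a Galerkin truncation. The integrand on the left of \eqref{eq:truncated} is nonnegative. Taking expectations therefore gives
\begin{equation}\label{eq:balance}
 \nu\,\E|u_{\le N}|_1^2+\E\Pi_N(u)=\epsilon .
\end{equation}
Dropping that integrand and using Doob's inequality, we also bound $\E\sup_{[0,T]}|u|^2$ in terms of $\E|u(0)|^2$, $\sigma$ and $T$.

Now take a sequence of such solutions, with convergent viscosities, with truncation orders (if any) tending to infinity, and with $\E|u(0)|^2$ bounded. The supremum over $[0,T]$ of the drift of each coordinate is then bounded in probability. By the Arzel\`a--Ascoli theorem the laws of $(W,u_0,u_1,\dots)$ are tight in the countable product of copies of $C([0,\infty))$. Each equation involves at most three coordinates, so it passes to any limit in law. So do stationarity, positivity, and the independence of the future increments of $W$ from the past. Moment bounds persist by Fatou's lemma. Hence a subsequence converges to a positive stationary solution of the full system.

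\emph{Existence for $\nu>0$.} The Galerkin solution starting from $0$ stays in $H_+$, by variation of constants in \eqref{eq:modelj}. Its energy identity gives $\E|u(t)|^2\le\epsilon/\nu$. The Krylov--Bogolyubov theorem provides a positive stationary Galerkin solution with the same bound, and the preceding step produces $\bar u^\nu$.

\emph{The uniform bound.} Write $u=\bar u^\nu$, $a_j=\E u_j^2$ and $b=\sup_j\lambda_j^{2/3}a_j$. By \eqref{eq:balance} we have $\nu4^ja_j\le\epsilon$ and $\E\Pi_j(u)\le\epsilon$. In particular $b<\infty$, because $c\le3$. Averaging the equation for $u_{j+1}$ and using $\E(u_{j+1}u_{j+2})\le(\E u_{j+1}^2u_{j+2})^{1/2}a_{j+2}^{1/4}$, we obtain
\[
 \lambda_ja_j=\nu4^{j+1}\E u_{j+1}+\lambda_{j+1}\E(u_{j+1}u_{j+2})\le\nu4^{j+1}a_{j+1}^{1/2}+(\epsilon\lambda_{j+1})^{1/2}a_{j+2}^{1/4}.
\]
Multiply by $\lambda_j^{1/3}a_j$, use $\nu4^ja_j\le\epsilon$ in the first term on the right, and take the supremum over $j$. This gives
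\[
 b^2\le4\epsilon\,b^{1/2}+2^{c/6}\epsilon^{1/2}b^{5/4}.
\]
Since $2^{c/6}\le2$, we conclude that $b^{3/4}\le(1+\sqrt5)\epsilon^{1/2}$, which implies \eqref{eq:K41}.

\emph{The limit $\nu\to0$.} By \eqref{eq:K41}, $\E|\bar u^\nu|_a^2$ is bounded uniformly in $\nu$ for $0<a<c/3$. So the laws of $\bar u^\nu(0)$ are tight on $H$, and the first step yields $\bar u$. The flux identity is \eqref{eq:balance} with $\nu=0$.
\end{proof}

\begin{remark}
It follows that $\bar u\in L^2_{loc}([0,\infty);H^a)$ almost surely for $a<c/3$. If $\sigma\ne0$, the flux identity and Young's inequality also give $\limsup_N2^{cN}\E|\bar u_N|^3>0$. In \cite[Theorem 4.2]{FGV} these two side conclusions are stated with $L^\infty_{loc}$ and with a limit, respectively. We do not claim those stronger forms. They play no part in Theorems~\ref{thm:ergodic} and~\ref{thm:anomaly}.
\end{remark}

\end{document}
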